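\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\ev}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
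\newtheorem{example}[definition]{Example}
\newtheorem*{claim}{Claim}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{fact}[definition]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\calclayout

\begin{document}

\title[Complex Existential Closedness with derivatives]{Complex Existential Closedness for the $j$-function with derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Existential Closedness with Derivatives conjecture predicts which systems of polynomial equations in $j,j',j''$ have complex solutions. Its differential analogue is a theorem of Aslanyan, Eterovi\'c and Kirby, and its first complex case, a single equation $F(z,j(z),j'(z),j''(z))=0$, is due to Aslanyan, Eterovi\'c and Mantova. We prove the conjecture, with Zariski density, for equations in one unknown with any number of algebraic or nested arguments. We also solve systems of $n$ equations in $n$ unknowns whose leading forms satisfy an algebraic non-degeneracy condition.
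\end{abstract}

\maketitle

\section{Introduction}

Let $j$ be the modular function on the upper half-plane $\h$, extended to $\h^{\pm}:=\C\setminus\R$ by $j(-z)=j(z)$, and put $J:=(j,j',j'')$. Higher derivatives of $j$ are rational in $J$. By the Ax--Schanuel theorem \cite{PT16}, the algebraic relations among functions $J(z_1),\ldots,J(z_n)$ are governed by the action of $\PGL_2(\Q)$. Existential Closedness (EC) is the expectation that equations in these functions can be solved whenever they are not overdetermined and do not involve such relations.

A system of equations is an algebraic variety $V\subseteq\C^{4n}$, and a solution is a point of $V$ lying on
\[
\Gr(J):=\{(\bar z,j(\bar z),j'(\bar z),j''(\bar z)):\bar z\in(\h^{\pm})^n\}.
\]
The two conditions on the system are called \emph{$J$-broadness} and \emph{$J$-freeness} (see Section~\ref{sec-def}). Aslanyan, Eterovi\'c and Kirby \cite[Theorem 1.2]{AEK21} proved that $J$-broad varieties contain solutions of the differential equation of $J$ in differentially closed fields. That equation cannot distinguish $j(z)$ from $j(gz)$ with $g\in\SL_2(\C)$, and it is satisfied trivially by constants. The statement for $j$ itself was proposed in \cite[Conjecture 1.6]{AK22}. We allow both half-planes, since it fails for $\h$ alone \cite{Asl26}.

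\begin{conjecture}[EC with Derivatives]\label{conj}
Every $J$-broad and $J$-free variety $V\subseteq\C^{4n}$ meets $\Gr(J)$.
\end{conjecture}

Aslanyan \cite{Asl26} recently proved this for all systems in which no derivatives occur, following partial results in \cite{EH21,Gal21}. With derivatives, the best result known to us is the case $n=1$, due to Aslanyan, Eterovi\'c and Mantova \cite{AEM23}. We prove two theorems that allow both derivatives and arbitrary $n$.

The first concerns a single equation in a single unknown, in which $j,j',j''$ are applied to any number of arguments. The arguments may be algebraic functions of the unknown and of other values of $J$, as in
\begin{equation}\label{eq-example}
z^3+j'(z)+j(\iu z)\,j''(\sqrt2z)+j''\bigl(z+j'(z^2)\bigr)=0 .
\end{equation}
Definition~\ref{def-one} describes the corresponding varieties.

\begin{theorem}\label{thm-one}
Let $V\subseteq\C^{4n}$ be a $J$-free variety given by an equation in one unknown. Then $V\cap\Gr(J)$ is Zariski dense in $V$. In particular, Conjecture~\ref{conj} holds, for every $n$, whenever the projection of $V$ to the first $n$ coordinates is a curve.
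\end{theorem}

For $n=1$ the proof gives a new derivation of the main theorem of \cite{AEM23}. The last assertion is a counterpart of a theorem of Mantova and Masser on the exponential function \cite{MM24}.

The second theorem concerns several equations in several unknowns. It is convenient to replace $J$ by the triple of Eisenstein series $E:=(E_2,E_4,E_6)$, which is a birational change of coordinates. Give the variables $A_i=(P_i,Q_i,R_i)$ the weights $2,4,6$, so that a monomial in $A_1,\ldots,A_n$ has a multi-weight $d\in\Z_{\geq0}^n$. Let $\bP$ be the weighted projective plane $\mathbb P(2,4,6)$.

\begin{theorem}\label{thm-sys}
Fix $a\in\Z_{>0}^n$. For $k=1,\ldots,n$ let $F_k,H_k\in\C[\bar x,A_1,\ldots,A_n]$, where all monomials of $H_k$ have the same multi-weight $d_k$ and all monomials of $F_k-H_k$ have multi-weight $d$ with $a\cdot d<a\cdot d_k$. Assume that for some $\alpha\in\R^n$ the forms $H_k(\alpha,\cdot)$ define a non-degenerate subset of $\bP^n$. Then the system
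\[
F_k\bigl(\bar z,E(z_1),\ldots,E(z_n)\bigr)=0,\qquad k=1,\ldots,n,
\]
has solutions $\bar z\in\h^n$, and the Zariski closure of the corresponding points $(\bar z,E(\bar z))$ has dimension at least $3n$. In particular, these points are Zariski dense in $\{F_1=\cdots=F_n=0\}$ if that variety is irreducible of dimension $3n$.
\end{theorem}

Non-degeneracy (Definition~\ref{def-nd}) is an algebraic condition on the leading forms alone, and the lower terms are arbitrary. It holds for very general forms whose weights are positive multiples of $12$.

We do not prove Conjecture~\ref{conj} in full. Systems in several unknowns whose leading forms are degenerate, or not multi-homogeneous, are not covered, even when $n=2$.

Both proofs pass to a limit as the arguments approach the real line. This strategy, combined with Rouch\'e's theorem, comes from \cite{EH21} and was applied to derivatives in \cite{AEM23}. Ratner's theorems were brought into the subject in \cite{Gal21}, and together with Ax--Schanuel they are the basis of \cite{Asl26}. Our equidistribution statement is a variant of results of Shah \cite{Sha09} and Yang \cite{Yan17}, proved by the linearisation method of \cite{DM93}.

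The difficulty caused by derivatives is that the limiting equations are not visibly solvable. For Theorem~\ref{thm-one} we overcome it by counting zeros on average. This shows that a rational function of the Eisenstein series which is holomorphic and of moderate growth must be a polynomial (Proposition~\ref{prop-poly}). For Theorem~\ref{thm-sys} we apply a maximum principle on a compact union of leaves of the Ramanujan foliation. That foliation is studied in \cite{Mov05}, and the argument is in the spirit of the theory of local maximum sets \cite{Slo86}.

\section{Ax--Schanuel and Eisenstein series}

\subsection{Modular polynomials}

Let $\Phi_N$, $N\geq1$, be the modular polynomials. For $z_1,z_2\in\h^\pm$ we have $\Phi_N(j(z_1),j(z_2))=0$ for some $N$ exactly when $z_2=\delta z_1$ for some $\delta\in\PGL_2(\Q)$. Two functions $\varphi_1,\varphi_2$ are called \emph{related} if $\varphi_2=\delta\varphi_1$ identically for some $\delta\in\PGL_2(\Q)$.

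\subsection{Differential equation}

We refer to \cite{Zag08} for the classical formulas below. Write $A=(P,Q,R)$, $\Delta:=Q^3-R^2$ and $\lambda\cdot A:=(\lambda^2P,\lambda^4Q,\lambda^6R)$. Ramanujan's equations are
\begin{equation}\label{eq-ram}
\frac{E_2'}{2\pi\iu}=\frac{E_2^2-E_4}{12},\qquad
\frac{E_4'}{2\pi\iu}=\frac{E_2E_4-E_6}{3},\qquad
\frac{E_6'}{2\pi\iu}=\frac{E_2E_6-E_4^2}{2}.
\end{equation}
The function $\Delta(E)$ has no zeros in $\h$, and its logarithmic derivative is $2\pi\iu E_2$. The formulas
\[
y=\frac{1728Q^3}{\Delta},\qquad y'=-2\pi\iu\,\frac{yR}{Q},\qquad
y''=2\pi\iu\,y'\Bigl(\frac P6-\frac{2R}{3Q}-\frac{Q^2}{2R}\Bigr)
\]
define an isomorphism $\vartheta$ from $\{QR\Delta\neq0\}$ onto $\{y(y-1728)y'\neq0\}$ which carries $E$ to $J$.

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ and $\lambda=cw+d$ we have
\begin{equation}\label{eq-trans}
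E(\gamma w)=\lambda\cdot\Bigl(E_2(w)+\frac{6c}{\pi\iu\lambda},\,E_4(w),\,E_6(w)\Bigr).
\end{equation}
Put $G:=\PSL_2(\R)$ and $\Gamma:=\PSL_2(\Z)$. For a M\"obius map $g$ and a point $t$ with $gt\in\h$, let
\[
E_g(t):=\Bigl(g'(t)E_2(gt)+\frac{3}{\pi\iu}\frac{g''(t)}{g'(t)},\ g'(t)^2E_4(gt),\ g'(t)^3E_6(gt)\Bigr).
\]
By \eqref{eq-trans} and the chain rule, $E_{\gamma g}=E_g$ for $\gamma\in\Gamma$, and $E_{gh}(t)=\sqrt{h'}\cdot E_g(ht)$ when $h$ is affine.

\subsection{Ax--Schanuel}

We need only the one-variable case.

\begin{fact}[{\cite[Theorem 1.3]{PT16}}]\label{fact-as}
Let $z_1,\ldots,z_n$ be non-constant, pairwise unrelated holomorphic functions from a disc to $\h^\pm$. Then $\td_\C\C(z_1,J(z_1),\ldots,z_n,J(z_n))\geq3n+1$.
\end{fact}

\section{Existential Closedness for equations in one unknown}

\subsection{$J$-broad and $J$-free varieties}\label{sec-def}

The coordinates on $\C^{4n}$ are $x_i$ and $Y_i=(y_i,y_i',y_i'')$ for $i=1,\ldots,n$. Varieties $V$ are irreducible.

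\begin{definition}
A variety $V\subseteq\C^{4n}$ is \emph{$J$-broad} if, for each set of indices $I$, its projection to the coordinates $(x_i,Y_i)_{i\in I}$ has dimension at least $3|I|$. It is \emph{$J$-free} if no coordinate is constant on $V$, the $x_i$ are pairwise unrelated on $V$, and no equation $\Phi_N(y_i,y_k)=0$ with $i\neq k$ holds on $V$.
\end{definition}

The condition on the $x_i$ is absent from \cite{AEK21} but is needed over $\C$, as the system $x_1=x_2$, $y_1=y_2+1$ shows.

\begin{definition}\label{def-one}
A variety $V\subseteq\C^{4n}$ of dimension $3n$ is \emph{given by an equation in one unknown} if the indices can be split into non-empty layers $I_1,\ldots,I_r$ with the following properties. Let $L_d\subseteq\C(V)$ be generated by the $x_i$ in the layers $1,\ldots,d$ and the $Y_i$ in the layers $1,\ldots,d-1$.
\begin{enumerate}
\item $\td_\C L_1=1$.
\item For $d<r$, the $3|I_d|$ coordinates $Y_{I_d}$ are algebraically independent over $L_d$, and each $x_i$ with $i\in I_{d+1}$ is algebraic over $L_d(Y_{I_d})$ but not over $L_d$.
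\end{enumerate}
\end{definition}

The layers record the depth of nesting. By counting dimensions, the coordinates $Y_{I_r}$ satisfy exactly one relation over $L_r$, and this is the equation. For \eqref{eq-example}, the first layer consists of the arguments $z,\iu z,\sqrt2z,z^2$ and the second of $z+j'(z^2)$. The case $r=1$ is that in which the projection to the $x_i$ is a curve.

\subsection{Equidistribution}

A \emph{real disc} is an open disc $\D$ centred on $\R$, and $\D^+:=\D\cap\h$. Until the end of Section~\ref{sec-local} we fix a real disc $\D$ and pairwise unrelated holomorphic functions $\varphi_1,\ldots,\varphi_m$ on it, with $m\geq 1$. We assume that they are real with positive derivative on $\D\cap\R$ and map $\D^+$ into $\h$. All of this is inherited by smaller real discs.

Let $\bu(s),\ba(y)\in G$ be the maps $t\mapsto t+s$ and $t\mapsto yt$. They act diagonally on the right of $\cX:=(\Gamma\backslash G)^m$, preserving the Haar probability measure $\mu$.

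\begin{fact}[{\cite{Rat83,Rat91}}]\label{fact-ratner}
Let $\nu\neq\mu$ be an ergodic $\bu$-invariant probability measure on $\cX$ whose $m$ marginals are Haar measures. Then there are $i\neq k$, $\delta\in\PGL_2^+(\Q)$ and $s\in\R$ such that $g_k\in\Gamma\delta\Gamma g_i\bu(s)$ for $\nu$-almost every $g$.
\end{fact}

For $x\in\D\cap\R$ and $y>0$ put $g_i(x,y):=\bu(\varphi_i(x))\,\ba(y\varphi_i'(x))$, and let $g(x,y)\in\cX$ be the class of this tuple.

\begin{proposition}\label{prop-equi}
Let $\cI\subseteq\D\cap\R$ be a compact interval and $h>0$. Give $\cI\times[\varepsilon,h]$ the probability measure proportional to $dx\,dy/y$. As $\varepsilon\to0$, the distribution of $(x,g(x,y))$ tends to the product of normalised Lebesgue measure on $\cI$ and $\mu$.
\end{proposition}

\begin{proof}
It suffices to show that the distribution of $g(x,y)$ tends to $\mu$ whenever $\cI$ is short. Expanding horocycle arcs equidistribute in $\Gamma\backslash G$ (see \cite{EM93}), so each $g_i(x,y)$ does. Hence the distributions are tight, and any limit $\nu$ has Haar marginals. It is invariant under $\ba$ and $\bu$, because
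\[
g_i(x,y)\ba(s)=g_i(x,sy),\qquad g_i(x+sy,y)=g_i(x,y)\bu(s)(1+O(y)).
\]
Fix $i\neq k$ and $\delta\in\PGL_2^+(\Q)$, and let $X\subseteq\cX$ be the closed set defined by $g_k\in\Gamma\delta\Gamma g_i$.

\begin{claim}
$\nu(X)=0$.
\end{claim}

\begin{proof}
Let $\mathcal D\subseteq\SL_2(\R)$ be the discrete set of matrices representing elements of $\Gamma\delta\Gamma$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathcal D$ put $\psi_\gamma:=a\varphi_i+b-\varphi_k(c\varphi_i+d)$. Then
\[
M_\gamma(x):=g_k(x,y)^{-1}\gamma g_i(x,y)=
\begin{pmatrix}
(a-c\varphi_k)\sqrt{\varphi_i'/\varphi_k'}&\psi_\gamma/\bigl(y\sqrt{\varphi_i'\varphi_k'}\bigr)\\
cy\sqrt{\varphi_i'\varphi_k'}&(c\varphi_i+d)\sqrt{\varphi_k'/\varphi_i'}
\end{pmatrix}.
\]
The entries of $M_\gamma-1$ lie in a finite-dimensional space of analytic functions which is independent of $\gamma$ and $y$. Since $\cI$ is short, \cite[Proposition 3.4]{KM98} gives $C,\sigma>0$ such that every $f$ in this space satisfies
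\begin{equation}\label{eq-good}
\bigl|\{x\in\cI':|f(x)|<\eta\sup\nolimits_{\cI'}|f|\}\bigr|\leq C\eta^\sigma|\cI'|
\end{equation}
for all subintervals $\cI'\subseteq\cI$ and all $\eta>0$.

Let $\Omega\subseteq\cX$ be compact, and let $\|\cdot\|$ be the maximum norm. By discreteness there is $\eta_0>0$ such that, when $g(x,y)\in\Omega$, at most one $\gamma$ has $\|M_\gamma(x)-1\|<\eta_0$. Fix $y$ and $\eta<\eta_0$. Let $B$ be the set of $x\in\cI$ such that $g(x,y)\in\Omega$ and $\|M_\gamma(x)-1\|<\eta$ for some $\gamma$. For such $x$ and $\gamma$, let $\cI_x$ be the component of $\{\|M_\gamma-1\|<\eta_0\}$ containing $x$.

If $y$ is small then $\cI_x\neq\cI$. Indeed, otherwise the diagonal entries of $M_\gamma$ bound $a,c,d$, and $\psi_\gamma=O(y)$ on $\cI$, which bounds $b$. So $\gamma$ lies in a fixed finite set, and $\psi_\gamma=O(y)$ is impossible for small $y$ because $\psi_\gamma\not\equiv0$.

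Thus some entry of $M_\gamma-1$ has supremum $\eta_0$ in absolute value on $\cI_x$. Every point of $B\cap\cI_x$ belongs to the same $\gamma$, so \eqref{eq-good} gives $|B\cap\cI_x|\leq C(\eta/\eta_0)^\sigma|\cI_x|$. Any compact subset of $B$ is covered by finitely many $\cI_x$ with multiplicity at most two. Hence $|B|\leq2C(\eta/\eta_0)^\sigma|\cI|$ for all small $y$. Letting $\eta\to0$, we see that $X$ meets the interior of $\Omega$ in a $\nu$-null set.
\end{proof}

If $g_k\in\Gamma\delta\Gamma g_i\bu(s)$, then $g\ba(y)$ approaches $X$ as $y\to\infty$. By Poincar\'e recurrence, almost every such $g$ lies in $X$, so these $g$ form a $\nu$-null set. Almost all $\bu$-ergodic components of $\nu$ have Haar marginals, since the horocycle flow is ergodic. By Fact~\ref{fact-ratner} they are equal to $\mu$.
\end{proof}

\subsection{Zeros of homogeneous polynomials}

For $S\in\C[A_1,\ldots,A_m]$ and $g\in\cX$, define a holomorphic function on $\h$ by
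\[
S_g(t):=S(E_{g_1}(t),\ldots,E_{g_m}(t)).
\]
In this section ``weight'' means total weight, and $\Delta_i:=Q_i^3-R_i^2$. The next lemma is an averaged valence formula.

\begin{lemma}\label{lem-valence}
Let $S$ be homogeneous of weight $k$ and divisible by no $\Delta_i$. Then $S_g\not\equiv0$ for almost all $g$. The $\mu$-average of the zero divisor of $S_g$ is $k/4\pi$ times the hyperbolic area measure.
\end{lemma}

\begin{proof}
We first show that $\log|S_g(\iu)|$ is $\mu$-integrable. The space $\Gamma\backslash G$ is covered by the elements $\bu(\xi)\ba(v)\kappa$, where $0\leq\xi\leq1$, $v\geq\sqrt3/2$, and $\kappa$ fixes $\iu$. With $\omega:=\kappa'(\iu)$, the Haar measure is proportional to $v^{-2}d\xi\,dv\,|d\omega|$. At such an element,
\[
E_g(\iu)=\Bigl(v\omega E_2+\tfrac3\pi(1-\omega),\ v^2\omega^2E_4,\ v^3\omega^3E_6\Bigr),
\]
where the $E_l$ are evaluated at $q=e^{2\pi\iu(\xi+\iu v)}$. Hence $\log|S_g(\iu)|\leq C\sum_i\log(2+v_i)$, which is integrable. Also
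\[
S_g(\iu)=\sum_{e\in\Z_{\geq0}^m}s_e(\bar v,\bar\omega)\,q_1^{e_1}\cdots q_m^{e_m}
\]
with polynomials $s_e$.

As $v,\omega,q$ vary independently over complex values, the displayed triple is Zariski dense in $\C^3$. For $q=0$ it is Zariski dense in $\{\Delta=0\}$. Since $\Delta_i\nmid S$, there is an exponent $e$ with $s_e\neq0$ and $e_i=0$. So the least exponent $e$ with $s_e\neq0$, in a lexicographic order starting with the index $i$, has $e_i=0$. Jensen's inequality, applied in each variable in turn, gives
\[
\int_{[0,1]^m}\log|S_g(\iu)|\,d\bar\xi\ \geq\ \log|s_e(\bar v,\bar\omega)|-2\pi\sum_{l\neq i}e_lv_l .
\]
We use this on the region where $v_i$ is the largest of $v_1,\ldots,v_m$. There $v_l=\min(v_l,v_i)$, which is integrable against $v_l^{-2}v_i^{-2}dv_l\,dv_i$. The mean of $\log|s_e|$ over $\bar\omega$ is at least $\log|p(\bar v)|$ for a non-zero polynomial $p$, and this is integrable too, as one sees by substituting $1/v_l$ for $v_l$. This proves the integrability.

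If $h\in G$ is affine and $h\iu=t$, then $S_{gh}(\iu)=(\im t)^{k/2}S_g(t)$. By the invariance of $\mu$,
\[
\int\log|S_g(t)|\,d\mu(g)=\mathrm{const}-\frac k2\log\im t .
\]
Taking the distributional Laplacian in $t$ and dividing by $2\pi$ gives the result.
\end{proof}

\begin{lemma}\label{lem-coprime}
If $S$ and $T$ are coprime polynomials, then for almost all $g$ the functions $S_g$ and $T_g$ have no common zero.
\end{lemma}

\begin{proof}
Allow $g\in\PSL_2(\C)^m$. For fixed $t$, the map $g_i\mapsto E_{g_i}(t)$ is a local biholomorphism. Indeed, $(g_it,g_i'(t),g_i''(t))$ are coordinates on $\PSL_2(\C)$, and the Jacobian is a non-zero multiple of $3E_4'E_6-2E_4E_6'=2\pi\iu\Delta(E)$. So the pairs $(g,t)$ with $S_g(t)=T_g(t)=0$ form an analytic set of codimension at least $2$. Its projection to $\PSL_2(\C)^m$ lies in countably many complex submanifolds of positive codimension. Each of these meets $G^m$ in a null set.
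\end{proof}

\subsection{Rational functions of moderate growth}

Let $\K$ be the field of meromorphic functions on $\D$. For $F\in\K[A_1,\ldots,A_m]$, let $F\ev z$ be the function on $\D^+$ obtained by substituting
\[
A_i=\sqrt{\varphi_i'(z)}\cdot E(\varphi_i(z)).
\]
The square root causes no ambiguity, as all weights are even. Let $\wt F$ be the largest weight occurring in $F$, and $F^\tp$ the homogeneous part of that weight. For a quotient $N/M$, the weight is $\wt N-\wt M$ and the top form is $N^\tp/M^\tp$.

Suppose that the coefficients of $F$ are holomorphic near a compact real interval $\cI$. The $q$-expansions show that $F\ev z=O((\im z)^{-C})$ near $\cI$ for some $C$; we call such growth \emph{moderate}. Further, $\varphi_i(x+yt)=g_i(x,y)(t+O(y))$ locally uniformly in $t$. So if $y_s\to0$ and $(x_s,g(x_s,y_s))\to(x,g)$ in $\cI\times\cX$, then
\begin{equation}\label{eq-limit}
y_s^{(\wt F)/2}F\ev{x_s+y_st}\longrightarrow F^\tp_{x,g}(t)
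\end{equation}
locally uniformly on $\h$. The subscript $x$ means that the coefficients are evaluated at $x$. By Proposition~\ref{prop-equi}, every $(x,g)$ is such a limit. Together with Lemma~\ref{lem-valence} and the non-vanishing of $\Delta(E)$, this shows that
\begin{equation}\label{eq-inj}
F\neq0\quad\Longrightarrow\quad F\ev z\not\equiv0 .
\end{equation}
In particular, $\rho\ev z$ is defined for every rational function $\rho\in\K(A_1,\ldots,A_m)$.

For $\cI=[x_0-l,x_0+l]$ put $\kappa:=\pi/2l$ and $\chi(x):=\cos\kappa(x-x_0)$. We use the following form of Carleman's formula.

\begin{lemma}\label{lem-carleman}
Let $f\not\equiv0$ be holomorphic near $\cI+\iu(0,h]$ and of moderate growth. Then, as $\varepsilon\to0$,
\[
N_f(\varepsilon):=2\pi\sum_z\chi(\re z)(\im z-\varepsilon)\ \leq\ \int_\cI\chi(x)\log|f(x+\iu\varepsilon)|\,dx+O(1),
\]
where $z$ runs over the zeros of $f$ in $\cI+\iu(\varepsilon,h)$, with multiplicity.
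\end{lemma}

\begin{proof}
Apply Green's formula on this rectangle to $\log|f|$ and the harmonic function $\kappa^{-1}\chi(x)\sinh\kappa(y-\varepsilon)$, which is at least $\chi(x)(y-\varepsilon)$. The bottom side gives the stated integral, and the top side gives $O(1)$. Each vertical side gives $\int_\varepsilon^h\log|f|\sinh\kappa(y-\varepsilon)\,dy$, which is bounded above by moderate growth.
\end{proof}

\begin{proposition}\label{prop-poly}
Let $\rho\in\K(A_1,\ldots,A_m)$. If $\rho\ev z$ is holomorphic and of moderate growth on the upper half of some real disc $\D'\subseteq\D$, then $\rho$ is a polynomial.
\end{proposition}

\begin{proof}
Let $\rho=N/M\neq0$ have weight $k$, and write its top form in lowest terms as $N_0/M_0$. It is enough to show that $M_0\in\K$. For then we may subtract the top form, shrink $\D'$ and repeat. The weight decreases at each step and stays non-negative, so we eventually reach $0$.

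Choose an interval $\cI\subseteq\D'$ on which all coefficients are holomorphic, $N^\tp$ and $M^\tp$ remain non-zero, and $N_0,M_0$ remain coprime. Only a discrete set of points has to be avoided. Put $f(z):=\rho\ev z$ and $f_{x,y}(t):=y^{k/2}f(x+yt)$.

By Lemmas~\ref{lem-valence} and~\ref{lem-coprime}, for almost every $(x,g)$ neither $N^\tp_{x,g}$ nor $M^\tp_{x,g}$ vanishes identically, and $(N_0)_{x,g}$ and $(M_0)_{x,g}$ have no common zero. For such $(x,g)$ and any sequence as in \eqref{eq-limit},
\begin{equation}\label{eq-conv}
f_{x_s,y_s}\longrightarrow(N_0)_{x,g}/(M_0)_{x,g}
\end{equation}
away from the zeros of $M^\tp_{x,g}$. The $f_{x_s,y_s}$ are holomorphic, so by the maximum principle the convergence is locally uniform on all of $\h$. The zero divisor of the limit is that of $(N_0)_{x,g}$.

\emph{Upper bound.} By \eqref{eq-conv} and Proposition~\ref{prop-equi}, $f_{x,y}(\iu)$ converges in distribution. Given $\eta>0$, there are therefore a constant $K$ and arbitrarily small $\varepsilon$ such that $|f(x+\iu\varepsilon)|\leq K\varepsilon^{-k/2}$ outside a set of $x$ of measure at most $\eta$. On the exceptional set we use moderate growth. Letting $\eta\to0$, Lemma~\ref{lem-carleman} gives
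\begin{equation}\label{eq-upper}
\liminf_{\varepsilon\to0}\frac{N_f(\varepsilon)}{\log(1/\varepsilon)}\leq\frac k2\int_\cI\chi .
\end{equation}

In particular $k\geq0$. Replacing $\rho$ by $\rho+cP_1^{k/2}$ replaces $N_0$ by $N_0+cP_1^{k/2}M_0$. For general $c\in\C$ this is divisible by no $\Delta_i$, while $k$ and $M_0$ are unchanged. So we may assume that no $\Delta_i$ divides $N_0$, and choose $\cI$ so that this remains true at each $x\in\cI$.

\emph{Lower bound.} Take a continuous, compactly supported $\psi\geq0$ on $\h$ with hyperbolic integral $1$. Put
\[
\mathcal N(x,y):=\sum_{f(z)=0}\psi\Bigl(\frac{z-x}y\Bigr),\qquad\chi_\eta:=\max(\chi-\eta,0).
\]
For fixed $z$, the substitution $t=(z-x)/y$ turns $dx\,dy/y$ into $\im z$ times hyperbolic area. On the support of $\psi$ we have $y\asymp\im z$ and $x-\re z=O(y)$. Hence, for $h'$ small and $K'$ large in terms of $\eta$,
\[
2\pi\int_{K'\varepsilon}^{h'}\int_\cI\chi_\eta(x)\mathcal N(x,y)\,\frac{dx\,dy}y\leq(1+\eta)N_f(\varepsilon).
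\]
By Hurwitz's theorem, along any sequence in \eqref{eq-conv} the number $\mathcal N(x_s,y_s)$ tends to the sum of $\psi$ over the zeros of $(N_0)_{x,g}$. The $\mu$-average of this sum is $(\wt N_0)/4\pi$ by Lemma~\ref{lem-valence}. Now apply Proposition~\ref{prop-equi} and Fatou's lemma for convergence in distribution, and let $\eta\to0$. We obtain
\[
\liminf_{\varepsilon\to0}\frac{N_f(\varepsilon)}{\log(1/\varepsilon)}\geq\frac{\wt N_0}2\int_\cI\chi .
\]
Comparison with \eqref{eq-upper} gives $\wt N_0\leq k=\wt N_0-\wt M_0$. So $M_0\in\K$.
\end{proof}

\subsection{EC for equations with holomorphic coefficients}\label{sec-local}

The following local statement needs no algebraicity of the arguments or of the coefficients.

\begin{theorem}\label{thm-local}
Let $F,T\in\K[A_1,\ldots,A_m]$ be coprime, and assume that $F$ is not of the form $c\prod_i\Delta_i^{e_i}$ with $c\in\K$ and $e_i\geq0$. Then there is $z\in\D^+$, not a pole of any coefficient, with $F\ev z=0$ and $T\ev z\neq0$.
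\end{theorem}

\begin{proof}
Suppose not. Shrink $\D$ so that all coefficients are holomorphic and $\varphi_i'$ has no zeros, and put $f(z):=F\ev z$. By \eqref{eq-ram} there is a derivation $\partial$ of $\K[A_1,\ldots,A_m]$ with $(\partial S)\ev z=\frac d{dz}S\ev z$ for all $S$. It is the sum of a derivation preserving weights and a $\K$-linear derivation raising them by $2$. Moreover,
\[
\partial\Delta_i=(2\pi\iu P_i+6\varphi_i''/\varphi_i')\Delta_i .
\]

Let $\rho:=T\,\partial F/F$. The poles of $f'/f$ are simple and, by assumption, are zeros of $T\ev z$. So $\rho\ev z$ is holomorphic on $\D^+$.

We check that it has moderate growth near the midpoint of an interval $\cI$. Lemma~\ref{lem-carleman} and the moderate growth of $f$ give
\[
\int_\cI\chi(x)\bigl|\log|f(x+\iu y)|\bigr|\,dx=O(\log(1/y)).
\]
So $\log|f|$ has bounded $L^1$-norm on the discs of radius $y/2$ about $x+\iu y$. For a subharmonic function $v$ on a disc $B$ of radius $r$, the Riesz decomposition gives $\|\nabla v\|_{L^1(\frac12B)}\leq Cr^{-1}\|v\|_{L^1(B)}$. Hence $f'/f$ has $L^1$-norm $O(1/y)$ on the concentric discs of half the radius. The mean value property of $\rho\ev z$ now gives moderate growth.

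By Proposition~\ref{prop-poly}, $\rho$ is a polynomial. As $F$ and $T$ are coprime, $\partial F=SF$ for a polynomial $S$, of weight at most $2$. It remains to show that this forces $F$ to have the excluded form (compare Nesterenko's description of the invariant ideals of Ramanujan's system \cite{Nes96}).

After shrinking $\D$, the function $f'/f=S\ev z$ is holomorphic, so $f$ has no zeros. By \eqref{eq-limit} and Hurwitz's theorem, $F^\tp_{x,g}$ has no zeros for almost every $(x,g)$. Apply Lemma~\ref{lem-valence} to the quotient of $F^\tp$ by all its factors $\Delta_i$. This shows that $F^\tp=cU$ with $c\in\K$ and $U=\prod_i\Delta_i^{e_i}$.

Comparing the terms of weight $\wt F+2$ in $\partial F=SF$, we find that $b:=S-\partial U/U$ lies in $\K$. Thus $f/U\ev z$ has logarithmic derivative $b$, and so it extends to a holomorphic function $\tilde c$ on a smaller real disc. Applying \eqref{eq-inj} on that disc gives $F=\tilde cU$. So $F=cU$, a contradiction.
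\end{proof}

\subsection{EC for varieties}

\begin{proof}[Proof of Theorem \ref{thm-one}]
We use only the following part of $J$-freeness: the $x_i$ are non-constant and pairwise unrelated on $V$, and no $y_i(y_i-1728)y_i'$ vanishes identically on $V$. Under this weaker assumption we argue by induction on the number $r$ of layers.

Let $B$ be the Zariski closure of the projection of $V$ to the coordinates generating $L_r$. Put $n':=n-|I_r|$, so that $\dim B=3n'+1$. Call a point of $B$ a \emph{graph point} if $x_i\in\h^\pm$ and $Y_i=J(x_i)$ for all $i$ in the first $r-1$ layers. Using $\vartheta$, replace $Y_i$ by $A_i$ for $i\in I_r$. Over the generic point of $B$, the variety $V$ is then defined by an irreducible polynomial $F\in L_r[A_{I_r}]$ which is not a multiple of any $Q_i$, $R_i$ or $\Delta_i$. Fix $k\in I_r$ such that $F$ involves $A_k$.

Fix also $k_0\in I_1$. On a dense open set $B^\circ\subseteq B$, the map to the coordinates $(x_{k_0},Y_{I_1},\ldots,Y_{I_{r-1}})$ is \'etale, and each $x_i$ is locally a holomorphic function of $x_{k_0}$ and the $Y$-coordinates of earlier layers. We also arrange that $y_i(y_i-1728)y_i'\neq0$ on $B^\circ$ for $i\notin I_r$.

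\begin{claim}
$B^\circ$ contains a graph point at which $x_k$ is real.
\end{claim}

\begin{proof}
If $r=1$, then $x_k$ is a non-constant function on a curve and there is nothing more to prove. Let $r>1$. Since $x_k$ is transcendental over $L_{r-1}$, for all but finitely many $c\in\R$ some component $Z$ of $B^\circ\cap\{x_k=c\}$ dominates the variety with function field $L_{r-1}$. Let $V'\subseteq\C^{4n'}$ be the closure of the projection of $Z$ to the first $r-1$ layers. It has dimension $3n'$, and its fields $L_1,\ldots,L_{r-1}$ are those of $V$. So $V'$ satisfies the inductive hypothesis. Therefore $V'\cap\Gr(J)$ is Zariski dense in $V'$, and one of its points lifts to $Z$.
\end{proof}

Varying $x_{k_0}$ and computing the other coordinates layer by layer, we get a holomorphic curve of graph points through this point. Restriction to the curve embeds $L_r$ in a field of meromorphic functions. Indeed, this is clear for $L_1$. If it holds for $L_d$ with $d<r$, then the $x_i$ in the first $d$ layers are non-constant and unrelated on the curve. By Fact~\ref{fact-as} they generate, together with the $J(x_i)$, a field of transcendence degree at least $3(|I_1|+\cdots+|I_d|)+1=\td_\C L_{d+1}$. So it holds for $L_{d+1}$.

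In particular $x_k$ is non-constant on the curve. Moving along an arc on which it is real, we may take $z:=x_k$ as a coordinate on a real disc $\D$. Let $I$ be the set of $i\in I_r$ for which $x_i(z)$ is real on $\D\cap\R$; thus $k\in I$. The maps $(x_i,y_i')\mapsto(-x_i,-y_i')$ preserve $\Gr(J)$. After applying them and passing to a smaller real disc, we may assume that:
\begin{itemize}
\item the functions $x_i(z)$, $i\in I$, satisfy the assumptions made on the $\varphi_i$;
\item the functions $x_i(z)$, $i\in I_r\setminus I$, map $\D$ into $\h$.
\end{itemize}
By Fact~\ref{fact-as}, applied to all indices outside $I$, the components of $E(x_i(z))$ for $i\in I_r\setminus I$ are algebraically independent over $L_r$. So $L':=L_r(A_{I_r\setminus I})$ embeds in $\K$.

Let $V_1\subsetneq V$ be Zariski closed. Choose $T\in L_r[A_{I_r}]$, not divisible by $F$, such that over a dense open subset of $B$ the conditions $F=0$, $T\neq0$ define points of $V\setminus V_1$. Shrink $\D$ so that the curve lies in this open set. By Gauss's lemma, $F$ is irreducible in $L'[A_I]$, does not divide $T$, and is not a multiple of any $\Delta_i$. So $F$ and $T$ are coprime in $\K[A_I]$, and $F$ is not of the form excluded in Theorem~\ref{thm-local}. These properties survive the rescaling of $A_i$ by $\sqrt{x_i'(z)}$. Theorem~\ref{thm-local} now gives a point of $(V\setminus V_1)\cap\Gr(J)$.

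Finally, let $V$ be $J$-broad and $J$-free, and let its projection to the $x_i$ be a curve. If $\dim V=3n$, this is the case $r=1$. Otherwise $V$ is the product of that curve with $\C^{3n}$, and Zariski density follows from Fact~\ref{fact-as}.
\end{proof}

\section{EC for systems in several unknowns}

\subsection{Non-degenerate leading forms}

We regard $y=1728Q^3/\Delta$ as a rational function on $\bP$.

\begin{definition}\label{def-nd}
Choose a proper subset $I_0\subsetneq\{1,\ldots,n\}$ and points $p_i\in\bP$ for $i\in I_0$. Split the other indices into $m$ classes, each with a distinguished member. Fix the $i$-th coordinate to be $p_i$ for $i\in I_0$. For every other non-distinguished index $i$, impose an equation $\Phi_{N_i}(y_i,y_k)=0$, where $k$ is the distinguished member of its class. The Zariski closure $\Sigma\subseteq\bP^n$ of the resulting set is called \emph{special of rank $m$}. It has dimension $m+n-|I_0|$.

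The common zero set $W\subseteq\bP^n$ of $n$ multi-homogeneous forms is \emph{non-degenerate} if it is non-empty, none of its components lies in a hypersurface $\Delta_i=0$, and $\dim(W\cap\Sigma)\leq m$ for every special $\Sigma$ of rank $m$.
\end{definition}

Taking $\Sigma=\bP^n$ shows that $W$ has pure dimension $n$. Moreover,
\begin{equation}\label{eq-hall}
\text{any $s$ of the forms together have positive weight in at least $s$ of the $A_i$.}
\end{equation}
Indeed, suppose that $s$ forms involve only the indices in $I_0$, where $|I_0|<s$. Fix these coordinates at a point of $W$. The other $n-s$ forms then cut out a set of dimension at least $2(n-|I_0|)-(n-s)>n-|I_0|$, which is not allowed.

\begin{example}
For $n=2$, non-degeneracy says that $W$ is a surface and that no component lies in a fibre of a projection to $\bP$, in some $\{\Delta_i=0\}$, or in some $\{\Phi_N(y_1,y_2)=0\}$. Take
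\[
H_1=P_1^2Q_2-2P_2^2Q_1,\qquad H_2=P_1^3R_2-P_2^3R_1 .
\]
The components of $W$ are $\{P_1=P_2=0\}$ and the graph of $[P:Q:R]\mapsto[P:2Q:R]$. On the latter, $y_2$ is a M\"obius function of $y_1$ other than the identity. So $W$ is non-degenerate, and Theorem~\ref{thm-sys} applies after adding any terms of total weight less than $8$ to $H_1$ and less than $12$ to $H_2$.
\end{example}

\begin{remark}
Suppose that all entries of all $d_k$ are positive multiples of $12$. Then very general forms are non-degenerate. Indeed, each of the linear systems defines a finite morphism, so the first two conditions hold, and vanishing on an irreducible variety of dimension at least $2$ imposes at least $3$ conditions on a form. Intersect $\Sigma$ with the forms one at a time. For the result to have dimension greater than $m$, such vanishing must occur at least $|I_0|+1$ times, which has codimension at least $3|I_0|+3$. The points $p_i$ depend on only $2|I_0|$ parameters, and the other choices in $\Sigma$ are countable.
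\end{remark}

\subsection{A maximum principle}

For $\beta\in\mathbb P^1(\R)$ and $w\in\h$ put
\[
\ell_\beta(w):=\Bigl(E_2(w)+\frac6{\pi\iu(w-\beta)},\,E_4(w),\,E_6(w)\Bigr),
\]
so that $\ell_\infty=E$. By \eqref{eq-trans}, for $\gamma\in\SL_2(\Z)$ and $\lambda=cw+d$ we have
\begin{equation}\label{eq-leaf}
E(\gamma w)=\lambda\cdot\ell_{\gamma^{-1}\infty}(w),\qquad\ell_{\gamma\beta}(\gamma w)=\lambda\cdot\ell_\beta(w).
\end{equation}
Let $\cM\subseteq\bP$ consist of all points $[\ell_\beta(w)]$ together with $p_\infty:=[1:1:1]$. By \eqref{eq-leaf} it suffices to take $w$ in the standard fundamental domain, and $[\ell_\beta(w)]\to p_\infty$ uniformly in $\beta$ as $\im w\to\infty$. Hence $\cM$ is compact.

Every point of $\cM$ is the centre of a holomorphic disc in $\cM$ on which $y$ is non-constant. At $[\ell_\beta(w)]$ take $u\mapsto[\ell_\beta(w+u)]$. At $p_\infty$ take $u\mapsto[E]$, with the series evaluated at $q=u$. We call these the \emph{standard discs}.

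\begin{proposition}\label{prop-max}
Multi-homogeneous forms $H_1,\ldots,H_n$ satisfying \eqref{eq-hall} have a common zero in $\cM^n$.
\end{proposition}

\begin{proof}
Let $\mathbf m(A)$ be the vector of all monomials of weight $12$, and let $d_k=(d_{k1},\ldots,d_{kn})$ be the multi-weight of $H_k$. Then
\[
\|H_k\|:=|H_k|\prod_i\|\mathbf m(A_i)\|^{-d_{ki}/12}
\]
is a continuous function on $\bP^n$. Suppose that the minimum $\theta$ of $\max_k\|H_k\|$ on $\cM^n$ is positive. Choose a minimising point $p$ at which the set $S:=\{k:\|H_k\|=\theta\}$ is as small as possible. Let $I$ be the set of $i$ with $d_{ki}>0$ for some $k\in S$. By \eqref{eq-hall}, $|I|\geq|S|$.

Lift the standard disc through $p_i$ to a map $A_i(u_i)$, rescaled so that the Hermitian product of $\mathbf m(A_i(u_i))$ with $\mathbf m(A_i(0))$ is identically $1$. Then
\[
\|\mathbf m(A_i(u_i))\|^2=1+\|\mathbf m(A_i(u_i))-\mathbf m(A_i(0))\|^2>1
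\]
for small $u_i\neq0$. For $k\in S$ put $f_k(\bar u):=H_k(\bar A(\bar u))/H_k(\bar A(0))$. Consider the conditions that $u_i=0$ for $i\notin I$ and that all $f_k$ with $k\in S$ be equal. They define an analytic germ at $0$ of dimension at least $|I|-|S|+1\geq1$. Choose a curve germ in it, and let $f$ be the common value of the $f_k$ there. Near $0$ on this curve,
\[
\|H_k\|=\theta|f|\prod_i\|\mathbf m(A_i(u_i))\|^{-d_{ki}/12}\quad(k\in S),\qquad\|H_k\|<\theta\quad(k\notin S).
\]
If $f$ is non-constant, then $|f|<1$ at some nearby point, contradicting the minimality of $\theta$. If $f\equiv1$, then at nearby points $\|H_k\|\leq\theta$ for all $k\in S$, with at least one strict inequality. This contradicts the minimality of $\theta$ or of $S$.
\end{proof}

\subsection{Isolated solutions of the limiting system}

From now on we are in the situation of Theorem~\ref{thm-sys}, and $W$ is defined by the forms $H_k(\alpha,\cdot)$.

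\begin{lemma}\label{lem-isolated}
The pull-back of $W$ to any product of standard discs is discrete.
\end{lemma}

\begin{proof}
Otherwise it contains a holomorphic curve. Let $I_0$ be the set of indices which are constant on the curve. Near a general point, the other coordinates are $[\ell_{\beta_i}(w_i)]$ with $\beta_i$ constant and $w_i$ non-constant. Group the $w_i$ into $m$ classes of related functions. The curve then lies in $W\cap\Sigma$ for a special $\Sigma$ of rank $m$.

Choose one $w_i$ from each class. By Fact~\ref{fact-as}, these functions and the $E(w_i)$ generate a field of transcendence degree at least $3m+1$. But $E(w_i)$ is rational in $[\ell_{\beta_i}(w_i)]$, $w_i$ and $E_6(w_i)/E_4(w_i)$. So the Zariski closure of the curve in $\bP^n$ has dimension at least $3m+1-2m>m$. This contradicts non-degeneracy.
\end{proof}

The zero given by Proposition~\ref{prop-max} may have coordinates equal to $p_\infty$. The next lemma moves it away from that point and into general position.

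\begin{lemma}\label{lem-move}
Let $D\subseteq\C^n\times\bP^n$ be Zariski closed of dimension less than $2n$. Then there are $\alpha',\beta\in\Q^n$ and an isolated solution $\bar w\in\h^n$ of
\begin{equation}\label{eq-limsys}
H_k\bigl(\alpha',\ell_{\beta_1}(w_1),\ldots,\ell_{\beta_n}(w_n)\bigr)=0,\qquad k=1,\ldots,n,
\end{equation}
such that $(\alpha',[\ell_{\beta_1}(w_1)],\ldots,[\ell_{\beta_n}(w_n)])\notin D$.
\end{lemma}

\begin{proof}
Isolated solutions persist under small perturbations, so it suffices to find real $\alpha'$ and $\beta$. Take $p\in W\cap\cM^n$, and let $I_\infty$ be the set of $i$ with $p_i=p_\infty$. For $i\notin I_\infty$, write $p_i=[\ell_{\beta_i^0}(w_i^0)]$, where $\beta_i^0$ may be taken finite by \eqref{eq-leaf}. For small $u_i,b_i\in\C$ define
\[
\Lambda_i(u_i,b_i):=
\begin{cases}
\ell_{\beta_i^0+b_i}(w_i^0+u_i),&i\notin I_\infty,\\[2pt]
\bigl(E_2+\frac6{\pi\iu}b_i,\,E_4,\,E_6\bigr)\big|_{q=u_i},&i\in I_\infty .
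\end{cases}
\]
The map $(u_i,b_i)\mapsto[\Lambda_i]$ has discrete fibres.

Let $\cY$ be the germ at $(\alpha,0,0)$ of the set of $(\bar x,\bar u,\bar b)$ with $H_k(\bar x,\bar\Lambda)=0$ for all $k$. By Lemma~\ref{lem-isolated}, $\cY$ has pure dimension $2n$ and is a finite branched cover of a neighbourhood of $(\alpha,0)$ in $(\bar x,\bar b)$-space. The preimage of $D$ in $\cY$ has smaller dimension. So has $\cY\cap\{u_i=0\}$ for $i\in I_\infty$, since otherwise its fibre over $\bar x=\alpha$ would give a component of $W$ inside $\{\Delta_i=0\}$.

Hence there is a holomorphic function $\Theta(\bar x,\bar b)\not\equiv0$ such that, over $\{\Theta\neq0\}$, the cover is unramified and avoids $D$. We take $\Theta$ divisible by the product of the values of $u_i$ over all sheets, for each $i\in I_\infty$. After scaling $\Theta$, we then have $|\Theta|\leq|u_i|<1$ on $\cY$ for these $i$.

Choose $v\in(\R\setminus\{0\})^{2n}$ at which the lowest homogeneous term of $\Theta$ at $(\alpha,0)$ does not vanish, and let $v_i$ denote its $b_i$-component. There are $\eta,C>0$ such that, for small $\varepsilon>0$, we have $|\Theta|\geq\varepsilon^C$ on the complex ball of radius $2\eta\varepsilon$ about $(\alpha,0)+\varepsilon v$. Choose a sheet $\bar u(\bar x,\bar b)$ over this ball. For $i\in I_\infty$, the Borel--Carath\'eodory inequality gives a branch
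\[
w_i:=\frac{\log u_i}{2\pi\iu}=O(\log(1/\varepsilon))
\]
on the concentric ball of radius $\eta\varepsilon$.

Fix $\bar x$ and the $b_i$ with $i\notin I_\infty$ at their values at the centre, which are real. Put $\alpha':=\bar x$, and $\beta_i:=\beta_i^0+b_i$ for $i\notin I_\infty$. For $i\in I_\infty$ put $\beta_i:=-1/(\varepsilon v_i)$. The map
\[
(b_i)_{i\in I_\infty}\longmapsto\Bigl(\frac1{w_i(\bar b)-\beta_i}\Bigr)_{i\in I_\infty}
=\bigl(\varepsilon v_i+O(\varepsilon^2\log(1/\varepsilon))\bigr)_{i\in I_\infty}
\]
sends the corresponding slice of the smaller ball into a compact subset of itself. It has a fixed point by Brouwer's theorem. The fixed points form a compact analytic subset of a ball, so they are finite in number.

At a fixed point, $\Lambda_i=\ell_{\beta_i}(w_i)$ for every $i$, where $w_i:=w_i^0+u_i$ for $i\notin I_\infty$. This is a solution of \eqref{eq-limsys} outside $D$. Every nearby solution lies on the same sheet and gives a fixed point, so the solution is isolated.
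\end{proof}

\subsection{Solutions of the original system}

\begin{proof}[Proof of Theorem \ref{thm-sys}]
Suppose that the points $(\bar z,E(\bar z))$ given by solutions all lie in a Zariski closed set $Z\subseteq\C^{4n}$ of dimension less than $3n$, possibly empty. Let $Z_0$ be the fibre over $s=0$ of the Zariski closure of
\[
\{(s,\bar x,s^{a_1}\cdot A_1,\ldots,s^{a_n}\cdot A_n):s\neq0,\ (\bar x,\bar A)\in Z\}.
\]
Then $\dim Z_0<3n$. Let $D$ be the set of $(\bar x,p)\in\C^n\times\bP^n$ such that $(\bar x,\bar A)\in Z_0$ for every representative $\bar A$ of $p$. It is Zariski closed, of dimension less than $2n$. Take $\alpha'$, $\beta$ and a solution $\bar w^*$ as in Lemma~\ref{lem-move}.

Choose $\sigma_i,\tau_i\in\SL_2(\Z)$ with $\sigma_i\infty=\alpha_i'$ and $\tau_i\beta_i=\infty$. Let $\kappa_i\neq0$ be the product of their lower left entries. For $\bar r\in\R_{>0}^n$ put
\[
A_i(w):=\bigl(r_i\kappa_i(w-\beta_i)\bigr)\cdot\ell_{\beta_i}(w).
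\]
Since $\R_{>0}^n$ is Zariski dense in $(\C^\times)^n$, we can choose $\bar r$ so that $(\alpha',\bar A(\bar w^*))\notin Z_0$. For small $s>0$ let
\[
\gamma_i:=\sigma_i\begin{pmatrix}1&\lfloor r_is^{-a_i}\rfloor\\0&1\end{pmatrix}\tau_i ,
\]
and let $\lambda_i(w)=cw+d$ be formed from the bottom row of $\gamma_i$. As $s\to0$ we have, locally uniformly on $\h$,
\[
\gamma_iw\to\alpha_i',\qquad\gamma_i^{-1}\infty\to\beta_i,\qquad s^{a_i}\lambda_i(w)\to r_i\kappa_i(w-\beta_i).
\]
By \eqref{eq-leaf}, $s^{a_i}\cdot E(\gamma_iw)\to A_i(w)$. The assumption on the multi-weights therefore gives
\[
s^{a\cdot d_k}F_k\bigl(\gamma_1w_1,\ldots,\gamma_nw_n,E(\gamma_1w_1),\ldots,E(\gamma_nw_n)\bigr)\longrightarrow H_k(\alpha',\bar A(\bar w))
\]
locally uniformly on $\h^n$.

The limits differ from the left-hand sides of \eqref{eq-limsys} by non-vanishing factors, so $\bar w^*$ is an isolated common zero of them. By Rouch\'e's theorem in several variables, for small $s$ the original system has a solution $z_i=\gamma_iw_i^{(s)}$ with $\bar w^{(s)}\to\bar w^*$. The corresponding points lie in $Z$, so their rescaled limit $(\alpha',\bar A(\bar w^*))$ lies in $Z_0$. This is a contradiction.
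\end{proof}

\end{document}
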